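\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\tC}{\mathfrak t_{\CC}}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bA}{\mathbb A}
\newcommand{\fr}{\mathbf e}
\newcommand{\LGP}{\mathcal L(\mathcal G_P)}

\title{A Short Proof of the Elliptic Atiyah--Witten Formula}
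\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The elliptic Atiyah--Witten formula of Dai and Han identifies the four Pfaffian
sections on the double loop space $L^2X$ with the elliptic holonomies of four
virtual level-one representations of $L\mathrm{Spin}(2n)$. We give a short proof.
On the space of connections over the torus, the quotient of the two sides is a
meromorphic function whose modulus is gauge invariant and equals one on constant
Cartan connections. A Taylor expansion at one point shows that it is constant.
The isomorphism of line bundles then follows from the equality of sections.
The proof uses no moduli spaces, stability or equivariant index theory, and it
gives the formula on all smooth double loops, not only the gauged poly-stable ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and Motivation}

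Along a loop in a spin manifold, the \textbf{Atiyah--Witten formula} \cite{At}
equates the regularized Pfaffian of the covariant derivative with the supertrace
of the spinor holonomy. Dai and Han \cite[Theorem 1.2]{DH} found its counterpart
on $L^2X=C^\infty(\Sigma,X)$, where $\Sigma$ is a torus. In their
\textbf{elliptic Atiyah--Witten formula}, the covariant derivative becomes a Dirac
operator on an elliptic curve, and the spinors become a level-one representation
of the loop group. The two sides are now sections of different line bundles, so
the theorem asserts both an isomorphism of bundles and an equality of sections.

The proof in \cite[\S\S5.4--5.6]{DH} treats the bundles first. It builds the
Chern--Simons line bundle from the gauged Wess--Zumino--Witten cocycle and
identifies each of the two bundles with it. For the Pfaffian bundle this is a
theorem of Bunke \cite{Bu}, used in a gauge-equivariant form that Dai, Liang and
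Zhang \cite{DLZ} derive from the equivariant family index theorem. The sections
are then compared on the coarse moduli space of $G_\CC$-bundles, and the
comparison is carried along complex gauge orbits. This reaches the gauged
poly-stable double loops. At a general smooth double loop, convergence of the
elliptic holonomy is left open.

We proceed in the opposite order. The sections can be compared knowing only that
their \emph{norms} are gauge invariant. Once they agree, so do their
transformation laws, and hence the bundles.

\subsection{Main Results}

Let $G=\mathrm{Spin}(2n)$ with $n\ge2$, so that $G$ is simply connected, as is
assumed throughout \cite{DH}. Let $P\to X$ be a principal $G$-bundle with
connection, for example the spin frame bundle of a Riemannian spin manifold. Fix
$\tau=\tau_1+i\tau_2$ with $\tau_2>0$, and write $q^t=e^{2\pi i\tau t}$. Give
$\Sigma=\R^2/\Z^2$ the complex coordinate $x+\tau y$ and the flat K\"ahler metric
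of unit volume. Let $\mu,\nu\in\{0,1\}$.

\medskip
\noindent\textbf{The analytic side.}
Consider the spin structure whose spinors are multiplied by $(-1)^\mu$ under
$x\mapsto x+1$ and by $(-1)^\nu$ under $y\mapsto y+1$. Its Dirac operator, coupled
to $\gamma^*(P\times_G\R^{2n})$ for $\gamma\in L^2X$, defines a line bundle
$\PF_{\mu,\nu}\to L^2X$. This bundle carries the Quillen metric, the Bismut--Freed
connection and a canonical section $\pf_{\mu,\nu}[\tau]$. The labels agree with
those in the theta function formulas of \cite[\S5.5]{DH}.

\medskip
\noindent\textbf{The topological side.}
The lifting gerbe of $LP\to LX$ transgresses to a Hermitian line bundle with
connection $\LGP\to L^2X$. Each of the virtual level-one representations
\[
S_{11}=S^+-S^-,\qquad S_{10}=S^++S^-,\qquad S_{01}=S_+-S_-,\qquad S_{00}=S_++S_-
\]
has an elliptic holonomy $Ehol_{S_{\mu\nu}}[\tau]$ with values in $\LGP$, the trace
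of a $\tau$-deformed parallel transport. The definitions are recalled in
Section~\ref{sec:hol}. The modular anomalies are $m_{1\nu}=n/12$ and
$m_{0\nu}=-n/24$.

\begin{theorem}[Elliptic Atiyah--Witten formula]\label{main}
The elliptic holonomy converges at every smooth double loop. For each $(\mu,\nu)$
there is an isomorphism
\[
\Phi_{1-\mu,1-\nu}:\PF_{1-\mu,1-\nu}\xrightarrow{\ \cong\ }\LGP
\]
preserving metrics and connections, such that on all of $L^2X$
\[
\Phi_{1-\mu,1-\nu}\bigl(\pf_{1-\mu,1-\nu}[\tau]\bigr)
=q^{m_{\mu\nu}}\cdot Ehol_{S_{\mu\nu}}[\tau].
\]
\end{theorem}

Restricting the last identity to gauged poly-stable double loops gives
\cite[Theorem 1.2]{DH}.

We take only definitions from \cite{DH}, and use no result of \cite{Bu,DLZ}. The
quoted inputs are standard: the basic properties (R1)--(R2) of positive energy
representations, the basic properties (P1)--(P3) of the Pfaffian line, and
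Kronecker's limit formula \eqref{kronecker}. Each concerns only one side of the
formula. The two sides are compared by the elementary Lemma~\ref{rigidity}. It
replaces the Wess--Zumino--Witten cocycle, both comparisons with the
Chern--Simons bundle, the push-down to the moduli space, and the normal form of
poly-stable connections.

\medskip
\noindent\textbf{Relation to earlier work.}
Working on the space of all connections, and matching theta functions at the
constant ones, are ideas we keep from \cite{DH}. It is well known that genus-one
Chern--Simons states are determined by their values on constant Cartan
connections \cite{ADW,FG,EFK,DLZ}. Lemma~\ref{rigidity} is an infinitesimal
version of this principle in which no transformation law is prescribed.
Trivializing a determinant line along rays goes back to Quillen \cite{Q}; see also
\cite{AS,DLZ}. Our convergence proof adapts the heat kernel estimates for the JLO
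cocycle \cite{JLO,GS}. The trace-class property was known for holomorphic loops
\cite{EFK}, and related time-ordered exponentials for the Virasoro algebra are
constructed in \cite{HT}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:rep} fixes notation and recalls the level-one representations.
Sections~\ref{sec:hol} and~\ref{sec:pf} express the elliptic holonomy and the
Pfaffian through entire functions on the space of connections.
Section~\ref{sec:AW} compares these functions and proves Theorem~\ref{main}.

\section{Loop Groups and Level-One Positive Energy Representations}\label{sec:rep}

This section contains only conventions and standard facts.

\subsection{Conventions and Notations}

Put $\g=\mathfrak{so}(2n)$ and
\[
\langle\xi_1,\xi_2\rangle=-\tfrac12\mathrm{tr}(\xi_1\xi_2),\qquad
\kappa=\frac{i}{4\pi},\qquad D=\partial_y-\tau\partial_x .
\]
The form is extended complex bilinearly. The rotation generators $T_1,\dots,T_n$
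of $n$ orthogonal planes are an orthonormal basis of a Cartan subalgebra
$\mathfrak t$.

The gauge group $\Sigma G=C^\infty(\Sigma,G)$, with Lie algebra $\Sigma\g$, acts on
$\cA=\Omega^1(\Sigma,\g)$ by $A^g=g^{-1}Ag+g^{-1}dg$. We identify $\cA$ with the
complex Fr\'echet space $\Sigma\g_\CC$ by
\[
A=A_x\,dx+A_y\,dy\ \longmapsto\ a=A_y-\tau A_x .
\]
Then $a^g=g^{-1}ag+g^{-1}Dg$, and $\tC\subset\cA$ is the space of constant Cartan
connections. Smoothness on $\cA$ and on $L^2X$ is tested on finite-dimensional
families. A function on an open subset of $\cA$ is \emph{holomorphic} if it is
smooth with complex linear differential, and \emph{entire} if moreover it is
defined on all of $\cA$. Both sides of the formula will involve the
non-holomorphic function
\begin{equation}\label{rho}
\rho(A)=\kappa\int_\Sigma\langle A_x,a\rangle\,dx\,dy .
\end{equation}

From now on $(\mu,\nu)$ is fixed, and we abbreviate $m=m_{\mu\nu}$,
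$\PF=\PF_{1-\mu,1-\nu}$ and $\pf=\pf_{1-\mu,1-\nu}[\tau]$.

\subsection{Fock Representations}

Let $\Delta=\Delta^+\oplus\Delta^-$ be the spin module, placed in energy $0$, and
let $V_r$ be a copy of $\CC^{2n}$ of energy $r$. Let $\cH$ be the Hilbert
completion of
\begin{equation}\label{fock}
\Delta\otimes\Lambda(V_1\oplus V_2\oplus\cdots)\quad(\mu=1),\qquad
\Lambda(V_{1/2}\oplus V_{3/2}\oplus\cdots)\quad(\mu=0).
\end{equation}
The basic central extension $\widetilde{LG}$ acts unitarily on $\cH$, and constant
loops act in the evident way \cite[Chapter 12]{PS}. The even and odd parts are the
subrepresentations $S^\pm$ if $\mu=1$, and $S_\pm$ if $\mu=0$. So the trace over
$S_{\mu\nu}$ is $\Tr_\cH(\epsilon\,\cdot\,)$, where $\epsilon$ is the parity
operator if $\nu=1$ and the identity if $\nu=0$.

Let $N\ge0$ be the energy operator and $\dd=2\pi iN$, so that $e^{\tau\dd}=q^N$.
By \eqref{fock}, $e^{-tN}$ is of trace class for every $t>0$. Put
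$\norm{v}_s=\norm{(1+N)^sv}$, and let $\cH^\infty$ be the space of vectors for
which all these norms are finite. A loop $\xi\in L\g_\CC$, in the variable
$x\in\R/\Z$, acts on $\cH^\infty$ by an operator $J(\xi)$, and
\[
[\dd,J(\xi)]=J(\partial_x\xi),\qquad
[J(\xi_1),J(\xi_2)]=J([\xi_1,\xi_2])+2\kappa\int_0^1\langle\xi_1,\partial_x\xi_2\rangle\,dx .
\]
We use the following two facts. For $n=2$ they are applied to each simple factor
of $G$.

\begin{itemize}
\item[(R1)] \emph{Energy bound} (\cite[Lemma 3.2]{GW}, \cite[Chapter II]{TL}). For
each $s\in\R$ there is a continuous seminorm $\abs{\cdot}_s$ on $L\g_\CC$ with
$\norm{J(\xi)v}_s\le\abs{\xi}_s\norm{v}_{s+1/2}$.

\item[(R2)] \emph{Smoothness and adjoint action} (\cite[Chapter II]{TL},
\cite[Theorem 2.16]{Ze}, \cite[\S4.9]{PS}). The space $\cH^\infty$ is
$\widetilde{LG}$-invariant and consists of smooth vectors. If
$\tilde g\in\widetilde{LG}$ lifts $g\in LG$, and $\omega=(\partial_xg)g^{-1}$, then
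\begin{align*}
\tilde g^{-1}J(\xi)\tilde g&=J(g^{-1}\xi g)+2\kappa\int_0^1\langle\xi,\omega\rangle\,dx,\\
\tilde g^{-1}\dd\,\tilde g&=\dd+J(g^{-1}\partial_xg)+\kappa\int_0^1\langle\omega,\omega\rangle\,dx .
\end{align*}
\end{itemize}

\subsection{Theta Functions and Kronecker's Limit Formula}

Let $\eta=q^{1/24}\prod_{r\ge1}(1-q^r)$ and
\[
\theta_{\mu\nu}(z)=\sum_{r\in\Z+\mu/2}e^{\pi i\tau r^2+2\pi ir(z+\nu/2)},\qquad
\chi_{\mu\nu}(\alpha,\beta)=e^{-\pi\tau_2\alpha^2}
\abs{\frac{\theta_{\mu\nu}(\beta-\tau\alpha)}{\eta}}\quad(\alpha,\beta\in\R).
\]
Completing the square in $r$ gives
\begin{equation}\label{shift}
\chi_{\mu\nu}(\alpha,\beta)=\chi_{11}\bigl(\alpha+\tfrac{1-\mu}2,\ \beta+\tfrac{1-\nu}2\bigr).
\end{equation}
We use Kronecker's second limit formula in the form of \cite[Theorem 4.1]{RS}. For
$(\alpha,\beta)\notin\Z^2$, the analytic continuation of
$\zeta(s)=\sum_{k,l\in\Z}\abs{(l+\beta)-\tau(k+\alpha)}^{-2s}$ satisfies
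\begin{equation}\label{kronecker}
\zeta(0)=0,\qquad e^{-\zeta'(0)/2}=\chi_{11}(\alpha,\beta).
\end{equation}

\section{Elliptic Holonomy}\label{sec:hol}

Subsection~\ref{ss:def} recalls the definitions of \cite[\S\S4.2, 5.2]{DH}, with
all normalizing constants written out and with central elements identified with
the scalars by which they act. Subsection~\ref{ss:conv} proves convergence, and
Subsection~\ref{ss:gauge} proves gauge covariance.

\subsection{Transgression Line Bundle and Elliptic Holonomy}\label{ss:def}

For $A\in\cA$, consider the $y$-dependent operators
\[
\widetilde A_\bullet=J\bigl(A_\bullet(\cdot,y)\bigr)+\kappa\int_0^1\langle A_x,A_\bullet\rangle\,dx
\quad(\bullet=x,y),\qquad
\cD_A=\frac d{dy}+\widetilde A_y-\tau(\dd+\widetilde A_x).
\]
A \emph{solution} of $\cD_Av=0$ is a differentiable map $v:[0,1]\to\cH$ that takes
values in $\cH^\infty$ and satisfies the equation. Let $hol(\cD_A)$ be the
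transport $v(0)\mapsto v(1)$, and set
\[
E(A)=\Tr_\cH\bigl(\epsilon\,hol(\cD_A)\bigr).
\]
Proposition~\ref{convergence} will show that this makes sense.

View $g\in\Sigma G$ as a loop $y\mapsto g(\cdot,y)$ in $LG$, and lift it to a
smooth closed loop $\tilde g$ in $\widetilde{LG}$. By (R2),
\begin{equation}\label{u}
\dd+\widetilde{(A^g)}_x=\tilde g^{-1}(\dd+\widetilde A_x)\tilde g,\qquad
\widetilde{(A^g)}_y=\tilde g^{-1}\widetilde A_y\tilde g+\tilde g^{-1}\partial_y\tilde g+u,
\end{equation}
where $u=u(y)$ is an imaginary scalar that depends continuously on $A$. The first
identity is the vanishing of the moment map of the lifting gerbe, and it fixes the
coefficient of the central term of $\widetilde A$. The scalar $u$ is the gerbe
connection form $u_{\alpha\beta}$ of \cite{DH}, evaluated on $\partial_y$. Put
\[
h(g,A)=\exp\Bigl(-\int_0^1u\,dy\Bigr)\in U(1).
\]
Another choice of $\tilde g$ changes the integral by an element of $2\pi i\Z$.

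A \emph{framing} over an open set $M\subset L^2X$ is a section $\sigma$ of $ev^*P$
over $M\times\Sigma$. Framings exist locally because $G$ is simply connected. The
charts of \cite{DH} are the framings induced by local sections of $P$. A framing
gives a connection form $\bA_\sigma\in\Omega^1(M\times\Sigma,\g)$, whose
restriction to $\{\gamma\}\times\Sigma$ we call $A_\sigma(\gamma)\in\cA$. The line
bundle $\LGP$ is defined by unit frames $\mathbf 1_\sigma$ with
\begin{equation}\label{data}
\mathbf 1_\sigma=h(g,A_\sigma)\,\mathbf 1_{\sigma g},\qquad
\nabla\mathbf 1_\sigma=\Bigl(\kappa\int_\Sigma\CS(\bA_\sigma)\Bigr)\mathbf 1_\sigma ,
\end{equation}
where $g:M\to\Sigma G$ and
$\CS(\bA)=\langle\bA\wedge d\bA\rangle+\frac13\langle\bA\wedge[\bA\wedge\bA]\rangle$.
We need not check that these data are consistent, since they will turn out to be
local data of $\PF$. The \textbf{elliptic holonomy} is
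\begin{equation}\label{ehol}
Ehol_{S_{\mu\nu}}[\tau]=E(A_\sigma)\,\mathbf 1_\sigma .
\end{equation}

\subsection{Convergence}\label{ss:conv}

\begin{proposition}\label{convergence}
For every $A\in\cA$, each initial value in $\cH^\infty$ determines a unique
solution of $\cD_Av=0$, and $hol(\cD_A)$ extends to a trace-class operator on
$\cH$. The function $Z=e^{\rho}E$ is entire.
\end{proposition}

\begin{proof}
The scalar terms of $\cD_A$ contribute the factor $e^{-\rho(A)}$ to the transport.
Removing them, and writing $a(y)=a(\cdot,y)$, leaves the equation
\begin{equation}\label{ode}
v'(y)=\bigl(\tau\dd-J(a(y))\bigr)v(y).
\end{equation}
By (R1), a solution satisfies
\[
\tfrac12\tfrac d{dy}\norm v^2\le-2\pi\tau_2\bigl(\norm v_{1/2}^2-\norm v^2\bigr)
+C\norm v_{1/2}\norm v\le C'\norm v^2 ,
\]
which proves uniqueness.

For existence, take the Dyson series $U(y)=\sum_{k\ge0}(-1)^kU_k(y)$, where
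\[
U_k(y)=\int_{0<y_1<\dots<y_k<y}
q^{t_kN}J(a(y_k))\cdots q^{t_1N}J(a(y_1))\,q^{t_0N}\,dy_1\cdots dy_k ,
\]
with $t_l=y_{l+1}-y_l$, $y_0=0$ and $y_{k+1}=y$. For $0<t\le1$ we have
$\|(1+N)^{1/2}q^{tN/2}\|\le Ct^{-1/2}$. So (R1) gives continuous seminorms $c_s$ on
$\cA$ with
\begin{equation}\label{smoothing}
\bigl\|q^{tN/2}J(a(y))v\bigr\|_s\le c_s(a)\,t^{-1/2}\norm v_s .
\end{equation}
Dirichlet's integral is
\begin{equation}\label{dirichlet}
\int_{0<y_1<\dots<y_k<y}(t_1\cdots t_k)^{-1/2}\,dy_1\cdots dy_k
=\frac{(\pi y)^{k/2}}{\Gamma(1+k/2)} .
\end{equation}
Hence for $v_0\in\cH^\infty$ the series $v(y)=U(y)v_0$ converges in every norm
$\norm\cdot_s$, uniformly in $y$. Its sum is continuous in every norm and satisfies
\[
v(y)=q^{yN}v_0-\int_0^yq^{(y-t)N}J(a(t))v(t)\,dt ,
\]
so it solves \eqref{ode}.

Now let $y=1$ and $K=\Tr\,\abs q^{N/2}$. The Schatten norm of exponent $1/t$ of
$q^{tN/2}$ is $K^t$. Thus that of $q^{tN}$ is at most $K^t$, and by
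\eqref{smoothing} that of $q^{tN}J(a(y_l))$ is at most $K^tc_0(a)t^{-1/2}$. Since
$t_0+\dots+t_k=1$, H\"older's inequality and \eqref{dirichlet} bound the trace norm:
\[
\norm{U_k(1)}_{\mathrm{tr}}\le K\,\frac{(\sqrt\pi\,c_0(a))^k}{\Gamma(1+k/2)} .
\]
So $U(1)$ is of trace class. Moreover $Z(a)=\sum_k(-1)^k\Tr(\epsilon\,U_k(1))$ is a
series of continuous homogeneous polynomials in $a$, converging uniformly wherever
$c_0$ is bounded. Therefore $Z$ is entire.
\end{proof}

\subsection{Gauge Transformations}\label{ss:gauge}

\begin{proposition}\label{covariance}
For $g\in\Sigma G$ we have $E(A^g)=h(g,A)E(A)$. In particular, $\abs E$ is gauge
invariant.
\end{proposition}

\begin{proof}
By \eqref{u}, $\cD_{A^g}=\tilde g^{-1}\cD_A\tilde g+u$. If $v$ solves $\cD_Av=0$,
then by (R2) and unitarity the curve $\exp(-\int_0^yu)\,\tilde g(y)^{-1}v(y)$ is
differentiable, lies in $\cH^\infty$, and is annihilated by $\cD_{A^g}$. Uniqueness
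gives
\[
hol(\cD_{A^g})=h(g,A)\,\tilde g(1)^{-1}hol(\cD_A)\,\tilde g(0).
\]
The unitary $\tilde g(1)=\tilde g(0)$ commutes with $\epsilon$. Multiply by
$\epsilon$ and take traces.
\end{proof}

\section{Pfaffians}\label{sec:pf}

We recall the Pfaffian line bundle in Subsection~\ref{ss:pf} and choose a frame
for it in Subsection~\ref{ss:frame}.

\subsection{The Pfaffian Line Bundle}\label{ss:pf}

A $G$-bundle with connection over $M\times\Sigma$ defines, through the vector
representation, a Hermitian line bundle $\PF\to M$ with a unitary connection and a
smooth section $\pf$. Its square is the determinant line bundle with its canonical
section. In particular, the tautological connection on $\cA\times\Sigma$, which
has no component along $\cA$, gives $\PF\to\cA$. The Dirac operator at $A$ is a
constant multiple of $D+a$. We use the following facts from \cite{Q,BF} and
\cite[\S\S1, 3]{Fr}.

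\begin{itemize}
\item[(P1)] The bundle, metric, connection and section are natural under pull-back
and under isomorphisms of bundles with connection. Where the Dirac operator
$\mathsf D$ is invertible, $\norm\pf=\det_\zeta(\mathsf D^*\mathsf D)^{1/4}$.
\item[(P2)] The curvature of $\PF$ is $\kappa\int_\Sigma\langle R\wedge R\rangle$,
where $R$ is the curvature of the connection over $M\times\Sigma$. This is one half
of the Bismut--Freed curvature $2\pi i\int_\Sigma\mathrm{ch}_2$ of the determinant
line.
\item[(P3)] Over $\cA$ the section $\pf$ is holomorphic, that is, $\nabla\pf$ is
complex linear on tangent vectors.
\end{itemize}

\subsection{The Radial Frame}\label{ss:frame}

Choose a unit vector $\fr(0)$ in the fibre of $\PF$ over $0\in\cA$. Let $\fr(A)$ be
its parallel transport along the ray $tA$, $0\le t\le1$.

\begin{lemma}\label{frame}
Let $\bA\in\Omega^1(M\times\Sigma,\g)$ be a connection on the trivial bundle, with
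restrictions $A(\gamma)\in\cA$ for $\gamma\in M$. Then
$\gamma\mapsto\fr(A(\gamma))$ is a smooth unit frame of $\PF\to M$, and its
connection form is $\kappa\int_\Sigma\CS(\bA)$.
\end{lemma}

\begin{proof}
Consider the family over $[0,1]\times M$ with connection $t\bA$. Its curvature is
\[
R=dt\wedge\bA+t\,d\bA+\tfrac{t^2}2[\bA\wedge\bA].
\]
At $t=0$ the family is constant, so $\fr(0)$ is a parallel frame there. Extend it
by parallel transport in $t$. By (P1) the result at $(t,\gamma)$ is
$\fr(tA(\gamma))$. Its connection form $\Theta$ vanishes on $\partial_t$ and at
$t=0$, so $\partial_t\Theta=\iota_{\partial_t}d\Theta$. By (P2),
\[
\Theta|_{t=1}=\kappa\int_\Sigma\int_0^1
2\bigl\langle\bA\wedge\bigl(t\,d\bA+\tfrac{t^2}2[\bA\wedge\bA]\bigr)\bigr\rangle\,dt
=\kappa\int_\Sigma\CS(\bA).\qedhere
\]
\end{proof}

Define $p:\cA\to\CC$ by $\pf=p\,\fr$. By (P1), a gauge transformation $g$ induces
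an isometry from the fibre over $A$ to the fibre over $A^g$ that preserves $\pf$.
It sends $\fr(A)$ to $h'(g,A)\,\fr(A^g)$ for some $h'(g,A)\in U(1)$, continuous in
$A$. Thus
\begin{equation}\label{hprime}
p(A^g)=h'(g,A)\,p(A),
\end{equation}
and $\abs p$ is gauge invariant. We shall not have to compute $h'$.

\begin{corollary}\label{pentire}
The function $e^\rho p$ is entire.
\end{corollary}

\begin{proof}
Let $B\in\cA$ be a tangent vector and $b=B_y-\tau B_x$. Lemma~\ref{frame}, applied
to the tautological connection, gives $\nabla\fr=\Theta\,\fr$ with
\[
\Theta_A(B)=-\kappa\int_\Sigma\langle A\wedge B\rangle
=\kappa\int_\Sigma\bigl(\langle B_x,a\rangle-\langle A_x,b\rangle\bigr)dx\,dy .
\]
By \eqref{rho}, $(d\rho-\Theta)_A(B)=2\kappa\int_\Sigma\langle A_x,b\rangle\,dx\,dy$,
which is complex linear in $b$. So is $dp+\Theta p$, by (P3). Hence so is
$d(e^\rho p)=e^\rho\bigl(dp+\Theta p+(d\rho-\Theta)p\bigr)$.
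\end{proof}

\section{Elliptic Atiyah--Witten Formula}\label{sec:AW}

We compare $p$ with $q^mE$ first on $\tC$ and then on $\cA$, and finally pass to
$L^2X$.

\subsection{Constant Cartan Connections}

\begin{proposition}\label{constant}
Let $A_x=2\pi\sum_j\alpha_jT_j$ and $A_y=2\pi\sum_j\beta_jT_j$ be constant. Then
\[
\abs{p(A)}=\prod_{j=1}^n\chi_{\mu\nu}(\alpha_j,\beta_j)=\abs{q^mE(A)} .
\]
\end{proposition}

\begin{proof}
In an orthonormal Fourier basis, $D+a$ is diagonal with eigenvalues
\[
2\pi i\bigl((l\pm\beta_j)-\tau(k\pm\alpha_j)\bigr),\qquad
k\in\Z+\tfrac{1-\mu}2,\quad l\in\Z+\tfrac{1-\nu}2,\quad 1\le j\le n .
\]
The two choices of sign give the same absolute values. If no eigenvalue vanishes,
the first equality follows from (P1), \eqref{kronecker} and \eqref{shift}. Constant
factors in the operator play no role, because $\zeta(0)=0$. The remaining cases
follow by continuity.

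Next, $Z(a)=\Tr(\epsilon\,q^Ne^{-J(a)})$. Put $z_j=\beta_j-\tau\alpha_j$. Reading
off the weights of \eqref{fock} gives
\[
Z(a)=\pm\prod_{j=1}^n\Bigl[\bigl(e^{\pi iz_j}+(-1)^\nu e^{-\pi iz_j}\bigr)^\mu
\prod_r\bigl(1+(-1)^\nu q^re^{2\pi iz_j}\bigr)\bigl(1+(-1)^\nu q^re^{-2\pi iz_j}\bigr)\Bigr],
\]
where $r$ runs over the positive elements of $\Z+\frac{1-\mu}2$. By Jacobi's triple
product, $\abs{q^mZ(a)}=\prod_j\abs{\theta_{\mu\nu}(z_j)/\eta}$. Since
$\operatorname{Re}\rho(A)=\pi\tau_2\sum_j\alpha_j^2$, the second equality follows.
\end{proof}

\subsection{The Formula on the Space of Connections}

\begin{lemma}\label{rigidity}
Let $F_1,F_2$ be entire functions on $\cA$ such that $\abs{e^{-\rho}F_1}$ and
$\abs{e^{-\rho}F_2}$ are $\Sigma G$-invariant. Suppose that
$\abs{F_1}=\abs{F_2}\not\equiv0$ on $\tC$. Then $F_1=\lambda F_2$ for a constant
$\lambda\in U(1)$.
\end{lemma}

\begin{proof}
Choose $a_0\in\tC$ such that $F_2(a_0)\ne0$ and no root takes a value in
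$2\pi i(\Z+\tau\Z)$ at $a_0$. The operator $D+\mathrm{ad}\,a_0$ on $\Sigma\g_\CC$
is diagonalized by Fourier modes and the root decomposition. Its kernel is $\tC$,
and its nonzero eigenvalues are bounded away from zero. Therefore
\begin{equation}\label{split}
\cA=\tC\oplus W,\qquad W=(D+\mathrm{ad}\,a_0)\,\Sigma\g_\CC .
\end{equation}
On a convex neighbourhood of $a_0$, the quotient $f=F_1/F_2$ is holomorphic and
has no zeros. Along $\tC$ it has modulus one, so there it equals a constant
$\lambda\in U(1)$.

An element $\xi\in\Sigma\g$ generates the holomorphic vector field
$v_\xi(a)=D\xi+[a,\xi]$. The holomorphic function $c_\xi=v_\xi\log f$ has real part
$v_\xi\log\abs f=0$, so it is constant. Hence
\[
c_{[\xi_1,\xi_2]}=v_{\xi_1}c_{\xi_2}-v_{\xi_2}c_{\xi_1}=0 .
\]
Brackets span $\Sigma\g=C^\infty(\Sigma)\otimes\g$, because $\g$ is semisimple. So
$v_\xi f=0$ for all $\xi\in\Sigma\g$, and by complex linearity for all
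$\xi\in\Sigma\g_\CC$.

Suppose that the Taylor series of $f-\lambda$ at $a_0$ is nonzero, and let $f_k$,
of degree $k\ge1$, be its first nonzero homogeneous term. For $b\in\cA$,
$\xi\in\Sigma\g_\CC$ and small $t$,
\[
0=df_{a_0+tb}\bigl(v_\xi(a_0)+t[b,\xi]\bigr)
=t^{k-1}(df_k)_b\bigl(v_\xi(a_0)\bigr)+O(t^k).
\]
The vectors $v_\xi(a_0)$ fill $W$, so $f_k$ is invariant under translation by $W$.
It also vanishes on $\tC$. By \eqref{split} it is zero, a contradiction. Thus
$F_1-\lambda F_2$ vanishes to infinite order at $a_0$, and so vanishes on every
complex line through $a_0$.
\end{proof}

\begin{theorem}\label{universal}
For a suitable choice of the unit vector $\fr(0)$, we have $p=q^mE$ on $\cA$, and
$h'=h$ on $\Sigma G\times\cA$.
\end{theorem}

\begin{proof}
Take $F_1=e^\rho p$ and $F_2=q^me^\rho E$. They are entire by
Corollary~\ref{pentire} and Proposition~\ref{convergence}. The other hypotheses of
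Lemma~\ref{rigidity} hold by \eqref{hprime} and Propositions~\ref{covariance}
and~\ref{constant}. So $p=\lambda q^mE$, and replacing $\fr(0)$ by $\lambda\fr(0)$
gives $p=q^mE$.

Now \eqref{hprime} and Proposition~\ref{covariance} give $h'(g,A)=h(g,A)$ whenever
$E(A)\neq0$. Such $A$ are dense, since $e^\rho E$ is a nonzero entire function.
Both $h$ and $h'$ are continuous in $A$, so they agree everywhere.
\end{proof}

\subsection{The Formula on \texorpdfstring{$L^2X$}{LLX}}

\begin{proof}[Proof of Theorem~\ref{main}]
Convergence is Proposition~\ref{convergence}. A framing $\sigma$ trivializes
$ev^*P$, and so gives a local unit frame $\fr_\sigma=\fr(A_\sigma)$ of
$\PF\to L^2X$. By Theorem~\ref{universal} and Lemma~\ref{frame},
\[
\fr_\sigma=h(g,A_\sigma)\,\fr_{\sigma g},\qquad
\nabla\fr_\sigma=\Bigl(\kappa\int_\Sigma\CS(\bA_\sigma)\Bigr)\fr_\sigma,\qquad
\pf=q^mE(A_\sigma)\,\fr_\sigma .
\]
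The first two identities are the relations \eqref{data}. Hence
$\fr_\sigma\mapsto\mathbf 1_\sigma$ defines a global isomorphism
$\Phi:\PF\to\LGP$ preserving metrics and connections. By \eqref{ehol}, the third
identity says that $\Phi(\pf)=q^m\cdot Ehol_{S_{\mu\nu}}[\tau]$.
\end{proof}

\subsection{Further Discussions}

The density argument must be made on $\cA$ and not on $L^2X$. For instance, when
$X=\R^{2n}$ is flat, the odd Pfaffian vanishes at every double loop.

At a gauged poly-stable double loop, \cite[\S5.2]{DH} evaluates the trace by
conjugating $\cD_A$ to a constant operator with a complex gauge transformation and
collecting the central terms. We check that this rule gives the same value as our
trace. Put $\cD^0_a=\frac d{dy}-\tau\dd+J(a)$. For $g\in\Sigma G_\CC$, with a closed
lift $\tilde g$ to the complexified central extension, we have
$\cD^0_{a^g}=\mathrm{Ad}_{\tilde g^{-1}}\cD^0_a+w$ for a scalar function $w(y)$.
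The rule amounts to
\[
Z(a^g)=\exp\Bigl(-\int_0^1w\,dy\Bigr)Z(a).
\]
For $g\in\Sigma G$ this is Proposition~\ref{covariance}. For
$g=\exp(\xi_1+t\xi_2)$ with $\xi_1,\xi_2\in\Sigma\g$, both sides are entire in $t$
and agree for real $t$, so they agree at $t=i$. The rule is compatible with
products, and exponentials generate the connected group $\Sigma G_\CC$. It
therefore holds for all $g$.

Finally, Section~\ref{sec:hol} uses only (R1), (R2) and the finiteness of
$\Tr\,e^{-tN}$. With $\kappa$ multiplied by the level, it applies to every
irreducible positive energy representation of the loop group of a compact, simple,
simply connected group. So the elliptic holonomy of \cite{DH} converges on all of
$L^2X$ in that generality as well.

\end{document}
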